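\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\height}{ht}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{McAdam's theorem for arbitrary graded families of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

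\begin{abstract}
We give a necessary and sufficient condition, in terms of Rees valuations, for an arbitrary graded family of ideals in a Noetherian local ring to have maximal analytic spread. This extends McAdam's theorem and Cutkosky's recent theorem on rational divisorial filtrations. We deduce that a real divisorial filtration has maximal analytic spread exactly when an irredundant valuation centered at the maximal ideal has a rational coefficient, and we determine when the criterion also computes smaller values of the analytic spread. Finally, we show that McAdam's theorem fails for divisorial filtrations if analytic spread is measured by numbers of generators. Our examples disprove a conjecture of Dao and Monta\~no on symbolic powers.
\end{abstract}

\maketitle

\section{Introduction}

Our conventions are collected in Section \ref{SecNot}. Throughout, $R$ is a Noetherian local ring of dimension $d>0$ with residue field $k$, and the ideals $I_n$ of a graded family are proper for $n>0$.

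The starting point is the following theorem of McAdam.

\begin{Theorem}[\cite{McA}, Theorem 5.4.6 \cite{HS}]\label{ThmMcA}
If $R$ is formally equidimensional and $I$ is an ideal of $R$, then $\ell(I)=d$ if and only if $m_R\in\Ass(R/\overline{I^n})$ for some $n$.
\end{Theorem}

Its most general extension to non-Noetherian filtrations so far is due to Cutkosky.

\begin{Theorem}[Theorem 1.2 \cite{C5}]\label{ThmCut}
For a rational divisorial filtration $\cI=\{I_n\}$ of $R$, the equality $\ell(\cI)=d$ holds if and only if $m_R\in\Ass(R/I_n)$ for some $n>0$, and if and only if $m_R\in\Ass(R/I_n)$ for all $n\gg0$.
\end{Theorem}

Call a divisorial valuation centered at $m_R$ an $m_R$-valuation. The condition on associated primes in Theorem \ref{ThmMcA} says that some Rees valuation of $I$ is an $m_R$-valuation. We show that in this form the theorem extends to all graded families. Let $F(\cI)=\oplus_{n\ge0}I_n/m_RI_n$ be the fiber cone of $\cI$, so that $\ell(\cI)=\dim F(\cI)$. The proof of Theorem \ref{ThmA} is in Section \ref{SecA}.

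\begin{Theorem}\label{ThmA}
Let $\cI=\{I_n\}$ be any graded family of ideals in $R$. The following conditions are equivalent.
\begin{enumerate}
\item[1)] $\ell(\cI)=d$.
\item[2)] For some $e>0$, there are $d$ elements of $I_e/m_RI_e\subset F(\cI)$ which are algebraically independent over $k$.
\item[3)] For some $e>0$, there is an $m_R$-valuation $v$ which is a Rees valuation of $I_e$ and satisfies $v(I_{en})=nv(I_e)$ for all $n>0$.
\end{enumerate}
If these conditions hold and $\cI$ is a filtration, then there is $c>0$ such that $H^0_{m_R}(R/I_n)$ and $H^0_{m_R}(R/\overline{I_n})$ have length at least $cn^d$ for $n\gg0$. In particular, $m_R$ is an associated prime of $R/I_n$ and of $R/\overline{I_n}$ for $n\gg0$.
\end{Theorem}

For a filtration defined by finitely many real valuations, divisorial or not, the criterion can be read off from a presentation. The next theorem and its corollary are proven in Section \ref{SecB}.

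\begin{Theorem}\label{ThmB}
Let $v_1,\ldots,v_r$ be real valuations of $R$ and $a_1,\ldots,a_r\in\RR_{>0}$. Let $\cI$ be the filtration
\begin{equation}\label{eqPres}
I_n=\{f\in R\mid v_i(f)\ge na_i\mbox{ for }1\le i\le r\},
\end{equation}
and assume that this presentation is irredundant.
\begin{enumerate}
\item[1)] $\ell(\cI)=d$ if and only if, for some $i$, $v_i$ is equivalent to an $m_R$-valuation and $a_i\in\QQ\,\Gamma_{v_i}$.
\item[2)] If some $v_i$ is centered at $m_R$, then $m_R\in\Ass(R/I_n)$ for all $n\gg0$. Otherwise $m_R\notin\Ass(R/I_n)$ for all $n$.
\item[3)] If some $v_i$ is equivalent to an $m_R$-valuation, then there is $c>0$ such that $\lambda(H^0_{m_R}(R/I_n))\ge cn^d$ and $\mu(I_n)\ge cn^{d-1}$ for $n\gg0$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{CorC}
Let $\cI$ be a real divisorial filtration with irredundant presentation (\ref{eqPres}), where every $v_i$ has value group $\ZZ$. Then $\ell(\cI)=d$ if and only if some $v_i$ centered at $m_R$ has $a_i\in\QQ$. Further, the following are equivalent.
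\begin{enumerate}
\item[1)] Some $v_i$ is centered at $m_R$.
\item[2)] $m_R\in\Ass(R/I_n)$ for some $n>0$, or equivalently for all $n\gg0$.
\item[3)] The epsilon multiplicity $\epsilon(\cI)$ is positive.
\end{enumerate}
\end{Corollary}

Theorem \ref{ThmCut} is the case in which all $a_i$ are rational. It fails for the filtration $I_n=(x^{\lceil n\pi\rceil})$ of $k[[x]]$ (Example 1.5 \cite{C1}). The corollary identifies all real divisorial filtrations for which it fails: some $v_i$ is centered at $m_R$, and every such $v_i$ has an irrational coefficient.

It is natural to ask whether the criterion of Theorem \ref{ThmA} computes every value of the analytic spread. The answer, proven in Section \ref{SecD}, depends on the residue field.

\begin{Theorem}\label{ThmD}
Let $\cI$ be a graded family of ideals in $R$ and let $1\le j\le d$. Consider the following conditions.
\begin{enumerate}
\item[a)] $\ell(\cI)\ge j$.
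\item[b)] For some $e>0$, there are $j$ elements of $I_e/m_RI_e\subset F(\cI)$ which are algebraically independent over $k$.
\item[c)] For some $e>0$, there is a valuation $v$ centered at $m_R$ such that $v(I_{en})=nv(I_e)<\infty$ for all $n>0$, and whose center on the blow up of $I_e$ has dimension at least $j-1$.
\end{enumerate}
They are equivalent if $j=1$, if $j=d$, or if $k$ is uncountable. In all other cases they can be inequivalent: for every countable field $k$ and $d\ge3$, the ring $k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ has a filtration with $\ell(\cI)=1$ which satisfies b) and c) for all $j\le d-1$.
\end{Theorem}

There is a second notion of analytic spread, given by the rate of growth of the number of generators $\mu(I_n)$; see \cite{DM} and \cite{Mo}. By Theorem \ref{ThmB}, a real divisorial filtration with $m_R\in\Ass(R/I_n)$ has $\mu(I_n)\ge cn^{d-1}$ for $n\gg0$, whatever its coefficients are. So one might hope that this notion gives McAdam's theorem with no rationality condition. For rational divisorial filtrations of two dimensional normal excellent local rings the two notions do detect maximality in the same way \cite{C2}. We show in Section \ref{SecE} that the hope fails in general.

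\begin{Theorem}\label{ThmE}
Let $k$ be an algebraically closed field and $r\ge2$. Let $R$ be the localization at the origin of a polynomial ring over $k$ in $d=3r+3$ variables. There is a prime ideal $P\ne m_R$ of $R$ such that
$$
\mu(P^{(n)})\ge n^{2^{r-1}}\quad\mbox{for all }n\ge1.
$$
\end{Theorem}

The filtration $\{P^{(n)}\}$ is integral divisorial, $m_R$ is never an associated prime, and its analytic spread is less than $d$. Yet for $r\ge6$ the exponent $2^{r-1}$ exceeds $d-1$. Dao and Monta\~no conjectured that the symbolic analytic spread
$$
s\ell(I)=\inf\{\beta\in\RR\mid \mu(I^{(n)})=O(n^{\beta-1})\}
$$
is always at most $d$ (Conjecture 5.1 \cite{DM}). Theorem \ref{ThmE} disproves this, already for a prime ideal in a regular local ring of dimension $21$. Monta\~no \cite{Mo} has shown that $s\ell(I)$ is finite in rings essentially of finite type over a field, and his proof gives $\mu(I^{(n)})=O(n^{d2^{d+1}})$ in the rings of Theorem \ref{ThmE}. Thus the largest possible symbolic analytic spread in these rings grows exponentially with $d$.

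Theorem \ref{ThmCut} was first obtained in \cite{C1} and \cite{C3}, under hypotheses which provide resolutions or alterations. The proof in \cite{C5} embeds a quotient of the fiber cone in a finitely generated $k$-algebra by means of a divisorial valuation, and then applies a theorem of Kemper and Trung \cite{KT}. We follow this strategy for 2) implies 1) of Theorem \ref{ThmA}, with a short algebraic construction of the embedding. The elements $g^{\lceil n/N\rceil}$ in Lemma \ref{LemCount}, the proof of the ``if'' part of Theorem \ref{ThmB} 1), and the proof of Theorem \ref{ThmB} 2) also come from \cite{C5}. The main difference is that in Theorem \ref{ThmA} no valuation is given in advance. It has to be produced from the fiber cone, and in Theorem \ref{ThmB} the fiber cone has to single out one of the $v_i$.

Rees valuations of a filtration are introduced in \cite{C3}, where a valuative form of McAdam's theorem is noted for divisorial filtrations of normal rings essentially of finite type over a field. The condition $v(I_{en})=nv(I_e)$ appears in Proposition 5.1 \cite{C4}, as the condition for $v$ to have a center on ${\rm Proj}(R[\cI])$. The last part of Theorem \ref{ThmA} extends to all filtrations a theorem of Burch \cite{Bu} and one implication of Theorem 4.7 of Katz and Validashti \cite{KV}. The statement on associated primes was known for real divisorial filtrations (\cite{CS1}, \cite{C3}). Positivity of $\epsilon(\cI)$ was characterized by Cutkosky and Sarkar \cite{CS2} for rational divisorial filtrations of excellent local domains which are normal of equicharacteristic zero or have dimension at most three.

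The closest predecessor of Theorem \ref{ThmE} is the prime ideal of H\`a and Trung \cite{HT}, whose symbolic powers have a generator of degree quadratic in $n$. As they do, we detect generators by restricting to a subvariety. The use of abelian varieties to produce ideals with bad asymptotics follows \cite{CEL} and \cite{ST}. We do not determine the base of the exponential growth, nor whether the last assertion of Theorem \ref{ThmD} can be realized by a divisorial filtration.

\section{Notation and preliminaries}\label{SecNot}

We write $m_R$ for the maximal ideal of $R$, $\lambda(M)$ for the length of a module $M$, $\mu(M)$ for its minimal number of generators, and $\QF(B)$ for the quotient field of a domain $B$. Countable includes finite.

A graded family $\cI=\{I_n\}_{n\ge0}$ is a family of ideals with $I_0=R$ and $I_mI_n\subset I_{m+n}$. It is a filtration if also $I_{n+1}\subset I_n$ for all $n$. Its Rees algebra is $R[\cI]=\oplus_{n\ge0}I_nt^n$, so that $F(\cI)=R[\cI]/m_RR[\cI]$. Its epsilon multiplicity is
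$$
\epsilon(\cI)=d!\limsup_{n\to\infty}\lambda(H^0_{m_R}(R/I_n))/n^d.
$$
For a proper ideal $K$, the ring $\gr_K(R)=\oplus_{n\ge0}K^n/K^{n+1}$ has dimension $d$ (Theorem 15.7 \cite{Ma}).

A valuation $v$ of $R$ is a valuation of $\QF(R/\fp)$ which is nonnegative on $R/\fp$, where $\fp$ is any prime ideal, called the support of $v$. We set $v(f)=\infty$ for $f\in\fp$. The valuation ring, its maximal ideal, its residue field and the value group are $\cO_v$, $m_v$, $\kappa(v)$ and $\Gamma_v$. Two valuations are equivalent if they have the same support and the same valuation ring. The center of $v$ is the prime ideal $\{f\in R\mid v(f)>0\}$. For an ideal $J$, let $v(J)$ be the least value of an element of $J$. We say that $v$ is real if $\Gamma_v\subset\RR$, and then we put $I(v)_\beta=\{f\in R\mid v(f)\ge\beta\}$.

If $v$ is centered at $m_R$ and has support $\fp$, then Abhyankar's inequality (Theorem 6.6.7 \cite{HS}) states that
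\begin{equation}\label{eqAb}
\dim_\QQ(\Gamma_v\otimes\QQ)+\trdeg_k\kappa(v)\le\dim R/\fp,
\end{equation}
and that $\Gamma_v$ is finitely generated when equality holds.

\begin{Definition}
An $m_R$-valuation is a valuation $v$ of $R$ centered at $m_R$ with $\Gamma_v=\ZZ$ and $\trdeg_k\kappa(v)=d-1$.
\end{Definition}

By (\ref{eqAb}), the support $\fp$ of an $m_R$-valuation has $\dim R/\fp=d$, and every valuation centered at $m_R$ with $\Gamma_v\ne0$ and $\trdeg_k\kappa(v)\ge d-1$ is equivalent to an $m_R$-valuation.

As in \cite{C5}, a divisorial valuation of $R$ is a valuation $v$ whose support $\fp$ has $\dim R/\fp=d$ and whose center $\mathfrak q$ satisfies $\trdeg_{\QF(R/\mathfrak q)}\kappa(v)=\height(\mathfrak q/\fp)-1$. We normalize it so that $\Gamma_v=\ZZ$. The divisorial valuations centered at $m_R$ are then the $m_R$-valuations. A filtration (\ref{eqPres}) in which all $v_i$ are divisorial is real divisorial. It is rational, or integral, if it has such a presentation with all $a_i$ in $\QQ$, or in $\ZZ$. A presentation (\ref{eqPres}) is irredundant if for each $i$ there are $N>0$ and $g\in R$ such that
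\begin{equation}\label{eqIrr}
v_i(g)<Na_i\quad\mbox{and}\quad v_l(g)\ge Na_l\mbox{ for all }l\ne i.
\end{equation}
Any presentation becomes irredundant after discarding some of the $v_i$.

Let $v$ be centered at $m_R$. We say that $u_1,\ldots,u_j\in m_R$ are \emph{$v$-independent} if they have the same finite value and the residues of $u_2/u_1,\ldots,u_j/u_1$ in $\kappa(v)$ are algebraically independent over $k$. Equivalently,
\begin{equation}\label{eqInd}
v(\Phi(u_1,\ldots,u_j))=nv(u_1)<\infty
\end{equation}
for every form $\Phi$ of degree $n$ over $R$ which has a unit coefficient. If $v$ is an $m_R$-valuation, then there are $d$ elements which are $v$-independent: lift a transcendence basis of $\kappa(v)$ to $\cO_v$ and choose a common denominator in $m_R$.

If $J\subset m_R$ and $v(J)<\infty$, choose $f\in J$ with $v(f)=v(J)$. The residue field of the center of $v$ on the blow up of $J$ is generated over $k$ by the residues of the elements of $J/f$. Hence this center has dimension at least $j-1$ if and only if $J$ contains $j$ elements of value $v(J)$ which are $v$-independent.

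The Rees valuations of $J$ are obtained as follows (Chapter 10 \cite{HS}). Take a minimal prime $\fp$ of $R$, an element $f\in J\setminus\fp$, and the integral closure $\overline B$ of $B=(R/\fp)[J/f]$, which is a Krull domain. Each height one prime $Q$ of $\overline B$ containing $f$ gives a Rees valuation, with valuation ring $\overline B_Q$.

Finally, suppose that $v$ is a real valuation, $a>0$, and $v(I_n)\ge na$ for all $n$. Then
$$
P(v,a)=\bigoplus_{n\ge0}\{f\in I_n\mid v(f)>na\}t^n
$$
is a homogeneous prime ideal of $R[\cI]$. It contains $m_RR[\cI]$ if $v$ is centered at $m_R$.

\section{Proof of Theorem \ref{ThmA}}\label{SecA}

\begin{Proposition}\label{PropVal}
Let $\cI$ be a graded family and $j\ge1$. Among the conditions of Theorem \ref{ThmD}, a) implies b), and b) is equivalent to c). Moreover, $\ell(\cI)\le d$.
\end{Proposition}

\begin{proof}
Let $A=R[\cI]$ and $F=F(\cI)$. Assume a). Then $\dim F/\overline P\ge j$ for some minimal prime $\overline P$ of $F$, and $\overline P$ is homogeneous. The dimension of a domain containing $k$ is at most its transcendence degree over $k$. So $F/\overline P$ contains $j$ algebraically independent homogeneous elements of positive degree. Suitable powers of them have a common degree $e$, and b) follows.

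Assume b), and let $f_1,\ldots,f_j\in I_e$ have algebraically independent classes $z_1,\ldots,z_j\in F$. The localization of $F$ at the nonzero elements of $k[z_1,\ldots,z_j]$ is not zero, so some minimal prime of $F$ meets $k[z_1,\ldots,z_j]$ in $0$. Its preimage $P\subset A$ is a homogeneous prime such that
\begin{equation}\label{eqP}
m_RA\subset P\mbox{ and }f_1t^e,\ldots,f_jt^e\mbox{ are algebraically independent in }A/P.
\end{equation}
The degree zero part of $A[1/f_1t^e]$ is the ring
$$
B=\bigcup_{n\ge0}I_{en}/f_1^n\subset R_{f_1}.
$$
The prime $P$ induces a prime $Q$ of $B$ lying over $m_R$, and the classes of $f_2/f_1,\ldots,f_j/f_1$ in $B/Q$ are algebraically independent over $k$. Choose a minimal prime $Q_0\subset Q$ of $B$, and let $\fp$ be its contraction to $R$. As $f_1$ is a nonzerodivisor of $B$, we have $f_1\notin Q_0$. As $B[1/f_1]=R_{f_1}$, the quotient field of $B/Q_0$ is $\QF(R/\fp)$. Let $v$ be a valuation of this field which dominates $(B/Q_0)_{Q/Q_0}$.

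Then $v$ is centered at $m_R$, and $f_1,\ldots,f_j$ are $v$-independent. Since $I_{en}/f_1^n\subset B$, we have $v(I_{en})\ge nv(f_1)$, with equality because $f_1^n\in I_{en}$. This proves c).

Assume c), and choose $v$-independent $f_1,\ldots,f_j\in I_e$ of value $v(I_e)$. If $\Phi$ is a form of degree $n$ with a unit coefficient, then (\ref{eqInd}) gives
$$
v(\Phi(f_1,\ldots,f_j))=v(I_{en})<v(m_RI_{en}).
$$
So the classes of the $f_i$ in $F$ satisfy no homogeneous relation over $k$. They have the same positive degree, so they satisfy no relation at all. This proves b).

The valuation in c) has $\Gamma_v\ne0$, so $j\le d$ by (\ref{eqAb}). Thus $\ell(\cI)\le d$, which is also Lemma 3.6 \cite{CS1}.
\end{proof}

\begin{Lemma}\label{LemRees}
Let $v$ be an $m_R$-valuation and $J\subset m_R$ an ideal with $v(J)<\infty$. Then $v$ is a Rees valuation of $J$ if and only if its center on the blow up of $J$ has dimension $d-1$.
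\end{Lemma}

\begin{proof}
The support $\fp$ of $v$ is a minimal prime. Suppose that $\cO_v=\overline B_Q$ with $B=(R/\fp)[J/f]$. Then $\kappa(v)$ is algebraic over the residue field of $Q\cap B$, so the center has dimension $d-1$.

Conversely, suppose that the center has dimension $d-1$. Choose $f\in J$ with $v(f)=v(J)$, let $B=(R/\fp)[J/f]$, and let $Q=m_v\cap\overline B$. The dimension inequality (Theorem 15.5 \cite{Ma}) gives $\height(Q\cap B)+(d-1)\le d$. Hence $\height Q\le1$ by incomparability. As $0\ne f\in Q$, the ring $\overline B_Q$ is a discrete valuation ring. It is dominated by $\cO_v$, so it equals $\cO_v$.
\end{proof}

Case i) of the next lemma is contained in \cite{KT}. Both cases follow from a standard use of generic freeness.

\begin{Lemma}\label{LemChain}
Let $C$ be a $k$-algebra which is a domain and contains $j$ algebraically independent elements. Then $\dim C\ge j$ in each of the following cases.
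\begin{enumerate}
\item[i)] $C$ is a subalgebra of a finitely generated $k$-algebra $D$ which is a domain.
\item[ii)] $C$ is countably generated and $k$ is uncountable.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T\subset C$ be a polynomial ring in $j$ variables, and put $D=C$ in case ii). It suffices to find a maximal ideal $\mathfrak n$ of $T$ such that $D\otimes_TT_{\mathfrak n}$ is faithfully flat over $T_{\mathfrak n}$. Indeed, a chain of primes of length $j$ in $T_{\mathfrak n}$ then lifts to $D$ by lying over and going down. The lifted chain contracts to a chain of length $j$ in $C$, since its contractions to $T$ are distinct.

In case i), generic freeness (Theorem 24.1 \cite{Ma}) gives $0\ne h\in T$ such that $D_h$ is free over $T_h$. Any $\mathfrak n$ not containing $h$ will do.

In case ii), write $C$ as the union of an increasing sequence of finitely generated $T$-algebras $C_i$. Choose $0\ne h_i\in T$ such that $(C_i)_{h_i}$ is free over $T_{h_i}$. As $k$ is uncountable, there is a point of $k^j$ at which no $h_i$ vanishes. Let $\mathfrak n$ be its ideal. Then $C\otimes_TT_{\mathfrak n}$ is an increasing union of faithfully flat $T_{\mathfrak n}$-algebras, so it is faithfully flat.
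\end{proof}

\begin{Lemma}\label{LemCount}
Let $\cI$ be a filtration, $v$ a real valuation centered at $m_R$, and $a>0$ a real number with $v(I_n)\ge na$ for all $n$. Suppose that there are $N>0$ and $g\in I_N:m_R^\infty$ with $v(g)<Na$. Let $J_n$ be either $I_n$ or $\overline{I_n}$. Then $m_R\in\Ass(R/J_n)$ for $n\gg0$. If $v$ is an $m_R$-valuation, then there is $c>0$ such that $\lambda(H^0_{m_R}(R/J_n))\ge cn^d$ for $n\gg0$.
\end{Lemma}

\begin{proof}
Let $g_n=g^{\lceil n/N\rceil}$ and $\eta=\frac12(a-v(g)/N)>0$. Since $\cI$ is a filtration, $g_n\in I_n:m_R^\infty$. For $n\gg0$,
\begin{equation}\label{eqGn}
v(g_n)\le\left(\frac nN+1\right)v(g)\le na-\eta n.
\end{equation}
As $v(J_n)\ge na$, this gives $J_n:g_n\subset I(v)_{\eta n}$. So the submodule of $H^0_{m_R}(R/J_n)$ generated by $g_n$ maps onto $R/I(v)_{\eta n}\ne0$, and $m_R\in\Ass(R/J_n)$.

If $v$ is an $m_R$-valuation, choose $v$-independent $u_1,\ldots,u_d$, of value $b$. By (\ref{eqInd}), the monomials of degree $i$ in these elements are linearly independent over $k$ in $I(v)_{ib}/I(v)_{ib+1}$. Hence
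$$
\lambda(R/I(v)_{\eta n})\ge\sum_{0\le i<\eta n/b}\binom{i+d-1}{d-1}\ge\frac{(\eta n/b)^d}{d!}.\qedhere
$$
\end{proof}

We turn to the proof of Theorem \ref{ThmA}. By Proposition \ref{PropVal}, 1) implies 2), and 2) is equivalent to condition c) of Theorem \ref{ThmD} with $j=d$. A valuation as in that condition has $\Gamma_v\ne0$ and $\trdeg_k\kappa(v)\ge d-1$, so it is equivalent to an $m_R$-valuation. Thus 2) and 3) are equivalent by Lemma \ref{LemRees}.

We next show that 2) implies 1). Both conditions depend only on $F(\cI)$, which does not change when $R$ is replaced by $\hat R$ and $I_n$ by $I_n\hat R$. So we may assume that $R$ is complete. Let $v$ and $e$ be as in 3), and put $a=v(I_e)/e$. Since $I_n^e\subset I_{en}$, we have
\begin{equation}\label{eqna}
v(I_n)\ge na\quad\mbox{for all }n.
\end{equation}

Write $\cO_v=\overline B_Q$ as in the definition of a Rees valuation. Complete local rings are excellent, so $\overline B$ is a finitely generated $R$-algebra. Choose $\pi\in Q$ with $v(\pi)=1$, and then $h\in\overline B\setminus Q$ with $Q\overline B_h=\pi\overline B_h$. The ring $B'=\overline B_h$ is a finitely generated $R$-algebra with $B'\cap m_v=\pi B'$. Therefore $D=B'/\pi B'$ is a finitely generated $k$-subalgebra of $\kappa(v)$. By induction on $i$, if $f\in R$ and $v(f)\ge i$, then $f/\pi^i\in B'$.

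Let $U$ be a variable. Define $\phi:R[\cI]\to D[U]$ on homogeneous elements by
$$
\phi(ft^n)=\begin{cases}\overline{(f/\pi^{na})}\,U^n&\mbox{if }na\in\ZZ,\\ 0&\mbox{if }na\notin\ZZ,\end{cases}
$$
where the bar denotes the residue. When $na\notin\ZZ$, every $f\in I_n$ has $v(f)>na$. It follows that $\phi$ is a ring homomorphism with kernel $P(v,a)$, so its image $C$ is a quotient of $F(\cI)$.

By Lemma \ref{LemRees} there are $v$-independent $f_1,\ldots,f_d\in I_e$ of value $ea$. By (\ref{eqInd}), the elements $\phi(f_it^e)$ are algebraically independent over $k$. Lemma \ref{LemChain} i), applied to $C\subset D[U]$, gives $\ell(\cI)\ge\dim C\ge d$. Hence $\ell(\cI)=d$.

It remains to prove the last assertion, for which $R$ is again arbitrary. Let $v$ and $e$ be as in 3), and let $a=v(I_e)/e$, so that (\ref{eqna}) holds. Choose $v$-independent $f_1,\ldots,f_d\in I_e$ of value $ea$. Let $K=(f_1,\ldots,f_d)$ and $G=\gr_K(R)$. By (\ref{eqInd}), $G/m_RG$ is a polynomial ring over $k$ in $d$ variables. Since $\dim G=d$, the ideal $m_RG$ is a minimal prime of $G$.

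Choose a homogeneous $h\in G\setminus m_RG$ which lies in all the other minimal primes of $G$. Then $hm_RG$ is a nilpotent ideal, so $m_R^Mh^M=0$ for some $M>0$. Let $i$ be the degree of $h^M$ and let $g\in K^i$ represent it. Then
$$
m_R^Mg\subset K^{i+1}\subset I_{e(i+1)}.
$$
As $h^M\notin m_RG$, we have $g=\Phi(f_1,\ldots,f_d)$ for a form $\Phi$ of degree $i$ with a unit coefficient. So $v(g)=iea<e(i+1)a$. Lemma \ref{LemCount} with $N=e(i+1)$ finishes the proof of Theorem \ref{ThmA}.

\section{Proof of Theorem \ref{ThmB}}\label{SecB}

Let $\cI$ be given by (\ref{eqPres}), and let $A=R[\cI]$ and $P_i=P(v_i,a_i)$.

\begin{Lemma}\label{LemPi}
Every prime ideal of $A$ which contains $m_RA$ contains one of $P_1,\ldots,P_r$.
\end{Lemma}

\begin{proof}
It suffices to show that every homogeneous element $ft^n$ of $\cap_iP_i$ lies in $\sqrt{m_RA}$. We have $v_i(f)>na_i$ for all $i$. So $f\in m_R$, and for large $q$ we have $v_i(f^{q-1})\ge qna_i$ for all $i$. Then $f^q=f\cdot f^{q-1}\in m_RI_{qn}$.
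\end{proof}

We begin with 1). Suppose that $\ell(\cI)=d$. By Proposition \ref{PropVal} and its proof, there are $f_1,\ldots,f_d\in I_e$ and a homogeneous prime $P$ of $A$ satisfying (\ref{eqP}) with $j=d$. By Lemma \ref{LemPi}, $P\supset P_i$ for some $i$. Let $K=(f_1,\ldots,f_d)$, and let $D$ be the image of $R[Kt^e]$ in $A/P_i$.

Since $v_i(K^{n+1})>nea_i$, the domain $D$ is a quotient of $\gr_K(R)$, so $\dim D\le d$. The image of $D$ in $A/P$ is a polynomial ring over $k$ in $d$ variables. Hence $D\to A/P$ is injective. In degree zero, this says that $v_i$ is centered at $m_R$. In degree $en$, it says that $v_i(\Phi(f_1,\ldots,f_d))=nea_i$ for every form $\Phi$ of degree $n$ with a unit coefficient. Thus $f_1,\ldots,f_d$ are $v_i$-independent of value $ea_i$. It follows that $0\ne ea_i\in\Gamma_{v_i}$ and $\trdeg_k\kappa(v_i)\ge d-1$. So $v_i$ is equivalent to an $m_R$-valuation and $a_i\in\QQ\,\Gamma_{v_i}$.

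Conversely, after reindexing and rescaling, suppose that $v=v_1$ is an $m_R$-valuation and $a=a_1\in\QQ$. Let $N$ and $g$ satisfy (\ref{eqIrr}) for $i=1$, and let $u_1,\ldots,u_d$ be $v$-independent of value $b$. Choose positive integers $p,q$ with $p(Na-v(g))=qb$, and put $e=pN$. The elements $g^pu_1^q,\ldots,g^pu_d^q$ lie in $I_e$ and are $v$-independent of value $ea$. Hence $v(I_{en})=nea$ for all $n$, and $v$ is a Rees valuation of $I_e$ by Lemma \ref{LemRees}. Theorem \ref{ThmA} gives $\ell(\cI)=d$.

We now prove 2). If no $v_i$ is centered at $m_R$, prime avoidance gives $x\in m_R$ with $v_i(x)=0$ for all $i$. Then $I_n:x=I_n$, so $m_R\notin\Ass(R/I_n)$. If $v_1$ is centered at $m_R$, let $N$ and $g$ satisfy (\ref{eqIrr}) for $i=1$. Since $v_1(m_R)>0$, we have $g\in I_N:m_R^\infty$, and Lemma \ref{LemCount} applies.

For 3), we may assume that $v=v_1$ is an $m_R$-valuation. Put $a=a_1$ and keep $N$ and $g$ as in the last paragraph. The bound on the length is given by Lemma \ref{LemCount}. Let $g_n$ and $\eta$ be as in the proof of that lemma, and let $u_1,\ldots,u_d$ be $v$-independent of value $b$. The finite values of $v$ on $R$ form a subsemigroup of $\NN$ which generates $\ZZ$, so they include all integers greater than or equal to some $b_0$. By (\ref{eqGn}), for $n\gg0$ we can write
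$$
\lceil na\rceil-v(g_n)=jb+w\quad\mbox{with }b_0\le w<b_0+b\mbox{ and }j\ge\frac{\eta n}{2b}.
$$
Choose $y\in R$ with $v(y)=w$, and multiply the monomials of degree $j$ in $u_1,\ldots,u_d$ by $yg_n$. The products lie in $I_n$, because they have value $\lceil na\rceil$ under $v$ and $v_l(g_n)\ge na_l$ for $l>1$. By (\ref{eqInd}), any $R$-linear combination of them with a unit coefficient has value $\lceil na\rceil<v(m_RI_n)$. So they are linearly independent in $I_n/m_RI_n$, and $\mu(I_n)\ge\binom{j+d-1}{d-1}$. This proves 3), and with it Theorem \ref{ThmB}.

Corollary \ref{CorC} follows, since a divisorial valuation is centered at $m_R$ exactly when it is an $m_R$-valuation, and since $\epsilon(\cI)>0$ forces $H^0_{m_R}(R/I_n)\ne0$ for some $n$.

\section{Proof of Theorem \ref{ThmD}}\label{SecD}

By Proposition \ref{PropVal}, the equivalences will follow once we show that b) implies a). For $j=d$ this is part of Theorem \ref{ThmA}. In general, b) gives a homogeneous prime $P$ satisfying (\ref{eqP}). Then $C=R[\cI]/P$ is a graded domain which is a quotient of $F(\cI)$ and contains $j$ algebraically independent elements. Its elements of positive degree generate a nonzero prime ideal, so $\dim C\ge1$. This settles the case $j=1$. Each $I_n$ is finitely generated, so $C$ is a countably generated $k$-algebra. If $k$ is uncountable, then $\dim C\ge j$ by Lemma \ref{LemChain} ii).

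Now let $k$ be countable, $d\ge3$ and $R=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$. Let $L=k(y_2,\ldots,y_{d-1})$ be a rational function field, and enumerate $L\setminus\{0\}=\{b_1,b_2,\ldots\}$. Define a $k$-algebra homomorphism $\phi:R\to L[[\tau]]$ by
$$
\phi(x_1)=\tau,\qquad\phi(x_i)=y_i\tau\ \mbox{ for }2\le i\le d-1,\qquad\phi(x_d)=\sum_{l\ge1}c_l\tau^l,
$$
where the $c_l\in L$ are chosen inductively as follows. Given $c_1,\ldots,c_{l-1}$, write $\sum_{i<l}c_i\tau^i=\phi(p_l)/\phi(q_l)$ with $p_l,q_l\in k[x_1,\ldots,x_{d-1}]$, where $q_l$ is a nonzero form, say of degree $n_l$. This is possible because every element of $L$ is the image of a ratio of two forms of the same degree. Put $c_l=b_l^{n_l+l}/q_l(1,y_2,\ldots,y_{d-1})$. Then
\begin{equation}\label{eqLead}
\phi(q_lx_d-p_l)=(b_l\tau)^{n_l+l}+\mbox{terms of higher order in }\tau.
\end{equation}

Let $v={\rm ord}_\tau\circ\phi$, a real valuation of $R$ centered at $m_R$, and let $I_n=I(v)_n$. Sending $ft^n$ to the term of degree $n$ of $\phi(f)$ gives a homomorphism $R[\cI]\to L[\tau]$ with kernel $P(v,1)$. Let $C$ be its image. By Lemma \ref{LemPi}, $P(v,1)$ is the radical of $m_RR[\cI]$, so $\ell(\cI)=\dim C$. The elements $x_1t,\ldots,x_{d-1}t$ map to the algebraically independent elements $\tau,y_2\tau,\ldots,y_{d-1}\tau$. So b) and c) hold for all $j\le d-1$.

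The ring $C$ is contained in $D=k+\tau L[\tau]$, which is generated over $k$ by the elements $b_l\tau$. By (\ref{eqLead}), $D$ is integral over $C$, so $\dim C=\dim D$. The only prime of $D$ containing $\tau$ is the maximal ideal $\tau L[\tau]$, since $(\tau L[\tau])^2\subset\tau D$. The other primes are contracted from $D_\tau=L[\tau,\tau^{-1}]$, which has dimension one. Each nonzero prime of this kind contains a polynomial with constant term $1$, so it is not contained in $\tau L[\tau]$. Therefore $\dim D=1$ and $\ell(\cI)=1$. This completes the proof.

\section{Proof of Theorem \ref{ThmE}}\label{SecE}

We use the following facts about an abelian variety over an algebraically closed field. Every effective divisor is nef, since it can be translated so as not to contain a given curve. An ample line bundle has $H^0\ne0$ and $H^1=0$ (Section 16 \cite{Mu}). By the theorem of the cube (Section 6 \cite{Mu}), the numerical class of the pullback of a fixed divisor by a homomorphism is a quadratic function of the homomorphism. We write $\equiv$ for numerical equivalence.

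Let $E\subset\PP^2$ be a smooth cubic curve, with a chosen origin $o$, and let
$$
Z=E^{r+1}\subset Y=(\PP^2)^{r+1},
$$
with factors indexed by $0,\ldots,r$. The $\ZZ^{r+1}$-graded coordinate ring $S$ of $Y$ is a polynomial ring in $d=3r+3$ variables. The variety $Z$ is the complete intersection of the cubics $\Psi_0,\ldots,\Psi_r$ which define $E$ in the factors. Let $H_i$ be the pullback to $Z$ of a line section of the $i$-th factor, so that $\cO_Z(\gamma)=\cO_Z(\sum\gamma_iH_i)$ for $\gamma\in\ZZ^{r+1}$.

For $0\ne w\in\ZZ^{r+1}$, let $\Theta(w)$ be the pullback of $o$ by the homomorphism $Z\to E$, $(p_0,\ldots,p_r)\mapsto\sum w_ip_i$. With $e_0,\ldots,e_r$ the standard basis, put
$$
F_i=\Theta(e_i),\qquad G_i=\Theta(e_0-e_i)-F_0-F_i\ \ (i\ge1),\qquad\Delta=3(G_1+\cdots+G_r).
$$
Then $H_i\equiv3F_i$, and for positive integers $\alpha,\beta$,
\begin{equation}\label{eqCube}
\Theta(\alpha e_0-\beta e_i)\equiv\alpha^2F_0+\beta^2F_i+\alpha\beta G_i.
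\end{equation}
For $n\ge1$ and $s=(s_0,\ldots,s_r)\in\ZZ^{r+1}$, define $L_n(s)=\sum_{i=0}^rs_iH_i+n\Delta$. Consider the condition
\begin{equation}\label{eqEg}
s_0,\ldots,s_r>0\quad\mbox{and}\quad\frac1{s_1}+\cdots+\frac1{s_r}\le\frac{s_0}{n^2}.
\end{equation}

\begin{Lemma}\label{LemCone}
If $H^0(Z,\cO_Z(L_n(s)))\ne0$, then (\ref{eqEg}) holds. If (\ref{eqEg}) holds with strict inequality, then $L_n(s)$ is ample.
\end{Lemma}

\begin{proof}
For $w\in\ZZ^{r+1}$, let $\iota_w:E\to Z$ be the map $p\mapsto(w_0p,\ldots,w_rp)$. Then $\deg\iota_w^*\Theta(w')=(w\cdot w')^2$, so
$$
\tfrac13\deg\iota_w^*L_n(s)=\sum_{i=0}^rs_iw_i^2-2nw_0\sum_{i=1}^rw_i.
$$
If $L_n(s)$ has a nonzero section, then it is nef, and this quadratic form is positive semidefinite. Restricting to the span of $e_0$ and $e_i$ gives $s_0,s_i\ge0$ and $s_0s_i\ge n^2$. Evaluating at $(1,n/s_1,\ldots,n/s_r)$ then gives (\ref{eqEg}).

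Now suppose that all $s_i>0$ and $\theta=s_0-n^2\sum_{i\ge1}1/s_i>0$. By (\ref{eqCube}),
$$
\tfrac13L_n(s)\equiv\theta F_0+\sum_{i=1}^r\frac1{s_i}\Theta(ne_0-s_ie_i).
$$
This is the pullback of the ample $\QQ$-divisor $\theta F_0+\sum_{i\ge1}F_i/s_i$ by the isogeny
$$
(p_0,\ldots,p_r)\mapsto(p_0,np_0-s_1p_1,\ldots,np_0-s_rp_r).
$$
So it is ample.
\end{proof}

Let $H=H_0+\cdots+H_r$. Choose an integer $b>0$ so large that $bH-\Delta$ is very ample and $bH-\Delta-3H_i$ is ample for every $i$. By Bertini's theorem there is a smooth irreducible divisor $W\in|bH-\Delta|$. Let $P\subset S$ be the prime ideal generated by the multihomogeneous forms which vanish on $W$. Its symbolic powers are multihomogeneous. For $\gamma=s+(nb,\ldots,nb)$ we have
\begin{equation}\label{eqTwist}
\cO_Z(\gamma)\otimes\cO_Z(-nW)\cong\cO_Z(L_n(s)).
\end{equation}

\begin{Lemma}\label{LemLift}
Let $\gamma=s+(nb,\ldots,nb)$. If $P^{(n)}$ contains a form of degree $\gamma$ which does not vanish identically on $Z$, then (\ref{eqEg}) holds. If (\ref{eqEg}) holds with strict inequality, then such a form exists.
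\end{Lemma}

\begin{proof}
Let $f$ be such a form. There is a form $u\notin P$ with $uf\in P^n$, so $f|_Z$ vanishes to order at least $n$ along $W$. By (\ref{eqTwist}) and Lemma \ref{LemCone}, (\ref{eqEg}) holds.

Now assume the strict inequality, so that $L_n(s)$ is ample. Let $\cJ_Z\subset\cJ_W$ be the ideal sheaves of $Z$ and $W$ in $Y$. As $Z$ is a complete intersection,
\begin{equation}\label{eqConormal}
\cJ_Z^j/\cJ_Z^{j+1}=\bigoplus_{|\alpha|=j}\cO_Z(-3\alpha)\Psi^\alpha,
\end{equation}
where $\alpha\in\NN^{r+1}$ and $\Psi^\alpha=\Psi_0^{\alpha_0}\cdots\Psi_r^{\alpha_r}$. Put $\cG_j=\cJ_Z^j\cJ_W^{n-j}$ for $0\le j\le n$, so that
$$
\cJ_W^n=\cG_0\supset\cG_1\supset\cdots\supset\cG_n=\cJ_Z^n.
$$
Locally $\cJ_W=\cJ_Z+(h)$, where $h$ restricts to an equation of $W$ in $Z$. For $j<n$, the $\cO_Z$-module $\cG_j/\cG_{j+1}$ is locally generated by the elements $\Psi^\alpha h^{n-j}$ with $|\alpha|=j$. These map to a basis of the subsheaf $\cO_Z(-(n-j)W)\otimes\cJ_Z^j/\cJ_Z^{j+1}$ of (\ref{eqConormal}). So $\cG_j/\cG_{j+1}$ is isomorphic to that subsheaf, and by (\ref{eqTwist}),
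$$
(\cG_j/\cG_{j+1})(\gamma)\cong\bigoplus_{|\alpha|=j}\cO_Z\Bigl(L_n(s)+\sum_{i=0}^r\alpha_i(W-3H_i)\Bigr).
$$
All the summands are ample, so they have $H^1=0$. Hence $H^1(Y,(\cG_1/\cG_n)(\gamma))=0$. A nonzero section of $(\cG_0/\cG_1)(\gamma)\cong\cO_Z(L_n(s))$ therefore lifts to a section $\sigma$ of
$$
(\cJ_W^n/\cJ_Z^n)(\gamma)\subset(\cO_Y/\cJ_Z^n)(\gamma).
$$

We claim that $\sigma$ is the image of a form $f\in S_\gamma$. For every $\delta\in\ZZ^{r+1}$, the map $S_\delta\to H^0(Z,\cO_Z(\delta))$ is onto, by the K\"unneth formula and the projective normality of plane curves. So by (\ref{eqConormal}), every section of $(\cJ_Z^j/\cJ_Z^{j+1})(\gamma)$ is the class of a form $\sum_{|\alpha|=j}f_\alpha\Psi^\alpha$ of degree $\gamma$. Subtracting such forms from $\sigma$ successively, for $j=0,\ldots,n-1$, proves the claim.

The form $f$ does not vanish identically on $Z$. It is a section of $\cJ_W^n(\gamma)$, because $\cJ_Z^n\subset\cJ_W^n$. Choose from each factor of $Y$ a variable which is not in $P$, and let $x$ be the product of these variables. Restricting to the affine chart $x\ne0$ shows that $f\in P^nS_x$. Thus $f\in P^{(n)}$.
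\end{proof}

We can now count generators, using Sylvester's greedy expansion in unit fractions. Fix $n\ge1$. Define $M_1=n^2$ and $M_{i+1}=M_i(M_i+1)$, and let $M=M_{r-1}$. Then $M\ge n^{2^{r-1}}$. The identity $1/M_i=1/(M_i+1)+1/M_{i+1}$ gives
$$
\frac1{n^2}=\sum_{i=1}^{r-2}\frac1{M_i+1}+\frac1M.
$$
For positive integers $x$ and $y$, let
$$
s(x,y)=(1,\ M_1+1,\ \ldots,\ M_{r-2}+1,\ M+x,\ M+y)\in\ZZ^{r+1}.
$$
Condition (\ref{eqEg}) for $s(x,y)$ reads $1/(M+x)+1/(M+y)\le1/M$. So it holds if and only if $xy\ge M^2$, and it holds strictly if and only if $xy>M^2$.

Fix a minimal set of multihomogeneous generators of $P^{(n)}$. For $1\le x\le M$, let $y_x=\lfloor M^2/x\rfloor+1$, so that $xy_x>M^2$. By Lemma \ref{LemLift}, $P^{(n)}$ contains a form of degree $s(x,y_x)+(nb,\ldots,nb)$ which is not zero on $Z$. Hence one of the generators, say $f_x$, is not zero on $Z$ and has degree at most $s(x,y_x)+(nb,\ldots,nb)$ in every coordinate.

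Suppose that $f_x=f_{x'}$ with $1\le x<x'\le M$, and let $s+(nb,\ldots,nb)$ be the degree of this generator. By Lemma \ref{LemLift}, $s$ satisfies (\ref{eqEg}). We have $s\le s(x,y_{x'})$ in every coordinate, and (\ref{eqEg}) is preserved when coordinates are increased. So $xy_{x'}\ge M^2$. But $M^2/x'\ge x'$, and therefore
$$
xy_{x'}\le(x'-1)\left(\frac{M^2}{x'}+1\right)=M^2-\frac{M^2}{x'}+x'-1<M^2.
$$
This contradiction shows that $f_1,\ldots,f_M$ are distinct.

Let $R$ be the localization of $S$ at the ideal generated by the variables. Symbolic powers commute with this localization, and a minimal set of multihomogeneous generators remains minimal in $R$. Thus $\mu((PR)^{(n)})\ge M\ge n^{2^{r-1}}$. As $W$ is not empty, $PR\ne m_R$. This proves Theorem \ref{ThmE}.

\begin{thebibliography}{99}

\bibitem{Bu} L. Burch, Codimension and analytic spread, Proc. Cambridge Philos. Soc. 72 (1972), 369--373.

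\bibitem{C1} S.D. Cutkosky, Analytic spread and associated primes of divisorial filtrations, arXiv:2204.03047.

\bibitem{C2} S.D. Cutkosky, Analytic spread of filtrations on two dimensional normal local rings, arXiv:2203.05935.

\bibitem{C3} S.D. Cutkosky, The Rees algebra and analytic spread of a divisorial filtration, arXiv:2407.19585.

\bibitem{C4} S.D. Cutkosky, The Proj of the Rees algebra of a graded family of ideals, arXiv:2510.22097.

\bibitem{C5} S.D. Cutkosky, A general theorem on the analytic spread and associated primes of divisorial filtrations, arXiv:2611.21873.

\bibitem{CEL} S.D. Cutkosky, L. Ein and R. Lazarsfeld, Positivity and complexity of ideal sheaves, Math. Ann. 321 (2001), 213--234.

\bibitem{CS1} S.D. Cutkosky and P. Sarkar, Analytic spread of filtrations and symbolic algebras, arXiv:2104.14463.

\bibitem{CS2} S.D. Cutkosky and P. Sarkar, Epsilon multiplicity and analytic spread of filtrations, arXiv:2305.17532.

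\bibitem{DM} H. Dao and J. Monta\~no, Symbolic analytic spread: upper bounds and applications, arXiv:1907.07081.

\bibitem{HT} T.H. H\`a and T.N. Trung, The regularity function of symbolic powers of homogeneous ideals, arXiv:2612.09107.

\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.

\bibitem{KV} D. Katz and J. Validashti, Multiplicities and Rees valuations, Collect. Math. 61 (2010), 1--24.

\bibitem{KT} G. Kemper and N.V. Trung, Krull dimension and monomial orders, J. Algebra 399 (2014), 782--800.

\bibitem{Ma} H. Matsumura, Commutative Ring Theory, Cambridge University Press, 1986.

\bibitem{McA} S. McAdam, Asymptotic prime divisors and analytic spreads, Proc. Amer. Math. Soc. 80 (1980), 555--559.

\bibitem{Mo} J. Monta\~no, The symbolic and divisorial analytic spreads are finite, arXiv:2608.31155.

\bibitem{Mu} D. Mumford, Abelian Varieties, Oxford University Press, 1970.

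\bibitem{ST} A. Sannai and H. Tanaka, Infinitely generated symbolic Rees algebras over finite fields, arXiv:1703.09121.

\end{thebibliography}

\end{document}
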